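\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\tOp}{\widetilde{\rm Op}_h}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\spec}{{\rm spec}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Dirichlet-to-Neumann map up to the real axis]{The interior Dirichlet-to-Neumann map up to the real axis and optimal transmission eigenvalue-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}


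\begin{abstract}
We prove that the semi-classical Dirichlet-to-Neumann map of a compact Riemannian manifold at energy $z$ is given by the square root of a tangential operator, up to an error of order $h$ divided by the distance from $z$ to the Dirichlet spectrum. This extends to all $z$ an estimate obtained by Vodev for $|{\rm Im}\,z|\ge h^{2/3-\epsilon}$. The bound is attained on the disc. We also find the leading term in the difference of two such maps when the refraction indices have contact of order $j$ along the boundary. It follows that the corresponding transmission eigenvalues satisfy $|{\rm Im}\,\lambda|\le C({\rm Re}\,\lambda+1)^{1/3}$. We show that the exponent $1/3$ is optimal for every $j\ge1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

We work on a compact connected Riemannian manifold $(X,\mathcal G)$ of dimension $d\ge2$ whose boundary $\Gamma$ is smooth and non-empty. Fix a refraction index, that is, a positive function $n\in C^\infty(X)$, and put $n_0=n|_\Gamma$. For $0<h\ll1$ let $P=-h^2n^{-1}\Delta_X$, and let $P_D$ be its Dirichlet realization in $L^2(X,n\,dx)$. The spectral parameter will always satisfy $1/2\le|z|\le2$, and we write
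$$\theta=\dist(z,[0,+\infty)).$$
For $z\notin\spec P_D$ the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{lll}
(P-z)u=0&\mbox{in}&X,\\
u=f&\mbox{on}&\Gamma,
\end{array}
\right.
\end{equation}
has a unique solution $u=Kf$. The semi-classical Dirichlet-to-Neumann (DN) map is
$$N(h,z)f=\cD_\nu u|_\Gamma,\qquad \cD_\nu=-ih\partial_\nu,$$
with $\nu$ the inner unit normal. In terms of the frequency $\lambda$ one has $z=(h\lambda)^2$, $h\asymp|\lambda|^{-1}$ and $\theta\asymp|\im\lambda|/|\lambda|$. Norms without a subscript refer to $L^2(\Gamma)$.

Let $r_0$ be the principal symbol of $-\Delta_\Gamma$. One expects $N(h,z)$ to be close to a quantization of $\rho=\sqrt{zn_0-r_0}$, $\im\rho>0$. The difficulty is that, as $z\to1$, this symbol becomes singular on the glancing set $\Sigma=\{r_0=n_0\}$. For $\re z=1$, Vodev constructed a parametrix in the range $|\im z|\ge h^{1/2-\epsilon}$ in \cite{V1}, \cite{V4}. In \cite{V5} he defined a quantization $\tOp(\rho)$ by second microlocalization along $\Sigma$ and proved that
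\begin{equation}\label{eq:1.2}
\big\|N(h,z)-\tOp(\rho)\big\|\lesssim h|\im z|^{-1}\qquad\mbox{for}\quad h^{2/3-\epsilon}\le|\im z|\le1 .
\end{equation}
Closer to the real axis, there is a parametrix for $|\im z|\ge h^{1-\epsilon}$ if the boundary is strictly concave in the sense of \cite{V2}. For general $X$, it is shown in \cite{V3} that the DN map can be approximated within any $\delta>0$ when $C_\delta h\le|\im z|\le h^\epsilon$; see \cite{PV} for the ball. The later papers \cite{V6}, \cite{V7} deal with rough coefficients and anisotropic problems. As far as we know, the range in (\ref{eq:1.2}) has not been enlarged.

We remove the restriction on $\im z$ altogether. Define
$$L=-h^2{\rm div}_\Gamma(n_0^{-1}\nabla_\Gamma),\qquad \cR(h,z)=n_0^{1/4}(z-L)^{1/2}n_0^{1/4}.$$
The square root is given by the spectral theorem. It has positive imaginary part for $z\notin{\bf R}$, and for real $z$ it is the limit from the upper half-plane.

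\begin{Theorem}\label{T1}
There are $C,h_0>0$ such that, for $0<h\le h_0$ and all $z\notin\spec P_D$ with $1/2\le|z|\le2$,
\begin{equation}\label{eq:1.3}
\left\|N(h,z)-\cR(h,z)\right\|\le\frac{Ch}{\dist(z,\spec P_D)}.
\end{equation}
Moreover, the estimate in (\ref{eq:1.2}) holds for all $z$ with $\re z=1$, $0<|\im z|\le1$.
\end{Theorem}

For $n\equiv1$ and large $|\lambda|$, the theorem says that the map $f\mapsto\partial_\nu u|_\Gamma$ for the equation $(\Delta_X+\lambda^2)u=0$ differs from $i(\lambda^2+\Delta_\Gamma)^{1/2}$ by $O(|\lambda|/|\im\lambda|)$. Thus one can take $C_\delta=C/\delta$ in Theorem 1.1 of \cite{V3}. Without further assumptions on $X$, the bound cannot be improved in any part of the range.

\begin{Theorem}\label{T2}
Let $X$ be the Euclidean unit disc and $n\equiv1$. There are $c>0$ and a sequence of values of $h$ tending to zero along which
$$\left\|N(h,1+i\mu)-\cR(h,1+i\mu)\right\|\ge ch|\mu|^{-1}\qquad\mbox{for all}\quad0<|\mu|\le c.$$
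\end{Theorem}

For $\theta\ge Ch^{2/3}$ we obtain a complete expansion of $N$ (Theorem \ref{T4}). In the same range we determine how $N$ depends on the normal derivatives of $n$. Below, $H_h^s$ is the semi-classical Sobolev space on $\Gamma$.

\begin{Theorem}\label{T3}
Let $j\ge1$, and let $N_1,N_2$ be the DN maps of two refraction indices $n_1,n_2$ such that $\partial_\nu^k(n_1-n_2)=0$ on $\Gamma$ for $0\le k<j$. Put $b=\partial_\nu^j(n_1-n_2)|_\Gamma$ and $c_j=i^j2^{-j-1}$. For each $s\in{\bf Z}$ there are $C_0,C>0$ such that, for $\theta\ge C_0h^{2/3}$,
\begin{equation}\label{eq:1.4}
\left\|h^{-j}\cR^{j+1}(N_1-N_2)-c_jzb\right\|_{H_h^s\to H_h^s}\le Ch\theta^{-3/2}.
\end{equation}
\end{Theorem}

The corresponding error in Theorem 3.5 of \cite{V5} is $h|\im z|^{-(2j+1)/2}$, whereas the exponent in (\ref{eq:1.4}) does not depend on $j$. This settles the location of the transmission eigenvalues in the degenerate isotropic case. They lie in $|\im\lambda|\le C(\re\lambda+1)^{1/3}$, and for every $j$ there are examples in which they follow a cubic curve (Theorems \ref{T5} and \ref{T6}).

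The proofs use no microlocal normal form. We take square roots by the spectral theorem, and estimate their normal derivatives by solving Sylvester equations $AY+YA=F$. To prove Theorem \ref{T1} we solve a first order equation to which an artificial damping has been added. The damping is strong enough to give a small remainder even for real $z$, and weak enough to have a negligible effect on the boundary. Green's formula then lets us use the smallness of the remainder twice.

Several ingredients are borrowed. The factorization through an operator Riccati equation is classical (see \cite{LU}). The integral formula for Sylvester's equation goes back to Heinz (see \cite{BR}). Normal coordinates for $n\mathcal G$ and energy estimates near $\Sigma$ are used in \cite{V3}, and functions of the boundary Laplacian serve as weights near $\Sigma$ in \cite{BHT}. For real frequencies, related boundary estimates can be found in \cite{BH} and \cite{GKLP}.

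\section{A calculus of tangential operators}

For $z\notin{\bf R}$ we have $N(h,\overline z)\overline f=-\overline{N(h,z)f}$, and $\cR$ has the same symmetry. We may therefore assume that $\im z\ge0$. All square roots then take values in the closed first quadrant. We write $(f,g)=\int_\Gamma fg\,dS$ and $\langle f,g\rangle=(f,\overline g)$.

Let $(t,x')\in[0,T]\times\Gamma$ be normal coordinates for the metric $n\mathcal G$, so that $n\mathcal G=dt^2+g_t$. Define $m>0$ by $n\,dx=m^2dt\,dS$. On $\Gamma$ we have $\partial_\nu=n_0^{1/2}\partial_t$ and $m=n_0^{1/4}$. Let $L(t)\ge0$ be the self-adjoint operator in $L^2(\Gamma,dS)$ with quadratic form $h^2\int_\Gamma|dy|_{g_t}^2dS$. Then $L(0)$ is the operator of the introduction; from now on $L$ stands for $L(t)$. Put $D=-ih\partial_t$. The operators $mPm^{-1}$ and $D^2+L$ are real, are formally symmetric for $dt\,dS$, and have the same principal symbol. Hence
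\begin{equation}\label{eq:2.1}
mPm^{-1}=D^2+L+h^2V
\end{equation}
with a smooth real function $V(t,x')$. With $q=m^{-1}\partial_\nu m|_\Gamma$ we also have
\begin{equation}\label{eq:2.2}
\cD_\nu(m^{-1}w)|_\Gamma=n_0^{1/4}(Dw)(0)+ihqn_0^{-1/4}w(0).
\end{equation}
We fix a smooth function $\phi(t)$ equal to $1$ near $t=0$ and to $0$ near $t=T$.

Introduce the commuting positive operators
$$J=(1+L)^{1/2},\qquad\Lambda=|z+ih^{2/3}-L|^{1/2},\qquad\Theta=\Lambda J^{-1}.$$
Inequalities between functions of $L$ are understood in the spectral sense. The norm $\|J^sy\|$ is uniformly equivalent to that of $H_h^s$, and
\begin{equation}\label{eq:2.3}
(\theta+h^{2/3})^{1/2}\lesssim\Theta\lesssim1.
\end{equation}
A {\it weight} is an operator $W=c\Lambda^aJ^{a'}$, where $a,a'$ are dyadic rationals and $c>0$ may depend on $h$ and $z$. We write $B\in\cO(W)$ if $B=B(t;h,z)$ is a family of operators on $C^\infty(\Gamma)$ such that, for every weight $U$,
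$$\|UBy\|\le C_U\|UWy\|$$
uniformly in $t,h,z$. We write $B\in\cS(W)$ if, in addition, $B(t)y$ is smooth on $[0,T]\times\Gamma$ for smooth $y$, and
$$\partial_t^kB\in\cO(W\Theta^{-2k})\qquad\mbox{for all}\quad k\ge0.$$
Both classes increase with $W$, are stable under transposition, and multiply according to the product of the weights. A function of $L$ whose modulus is $\lesssim W$ belongs to $\cO(W)$. If $B\in\cO(W)$ and $W\lesssim U_1U_2$, then
\begin{equation}\label{eq:2.4}
|(By_1,y_2)|\lesssim\|U_1y_1\|\,\|U_2y_2\|.
\end{equation}

\begin{lemma}\label{L1}
A semi-classical differential operator $B$ on $\Gamma$ of order $l$, with coefficients smooth in $(t,x')$, belongs to $\cS(J^l)$.
\end{lemma}

{\it Proof.} The $t$-derivatives of $B$ are of the same type and $\Theta\lesssim1$, so it is enough to show that $B\in\cO(J^l)$. Put $A=z+ih^{2/3}-L$, so that $|A|=\Lambda^2$. For an integer $p\ge0$,
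$$A^pB=\sum_{k=0}^p\binom pk({\rm ad}_A^kB)A^{p-k},$$
and ${\rm ad}_A^kB$ is $h^k$ times a semi-classical differential operator of order $l+k$. Since $hJ\Lambda^{-2}\lesssim1$ by (\ref{eq:2.3}), for every real $s$ we get
$$\|J^s\Lambda^{2p}By\|\lesssim\sum_{k=0}^ph^k\|J^{s+l+k}\Lambda^{2p-2k}y\|\lesssim\|J^{s+l}\Lambda^{2p}y\|.$$
Taking adjoints gives this bound for negative integers $p$, and interpolation gives it for all real $p$.
\eproof

\begin{lemma}\label{L2}
Let $A_1,A_2$ be injective normal operators, possibly in different Hilbert spaces, with spectra in the closed first quadrant. Suppose that $A_2$ has an orthonormal basis of eigenvectors. For bounded $F$, the equation $A_1Y+YA_2=F$ has a unique solution on the span of this basis, and
$$\big\||A_1|^{1/2}Y|A_2|^{1/2}\big\|\le\|F\|.$$
\end{lemma}

{\it Proof.} If $A_2e=ae$, the equation means that $Ye=(A_1+a)^{-1}Fe$. Hence, with $\omega=e^{-i\pi/4}$,
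$$Y=\omega\int_0^\infty e^{-\sigma\omega A_1}Fe^{-\sigma\omega A_2}d\sigma.$$
In the first quadrant $\re(\omega a)\ge|a|/\sqrt2$. The spectral theorem therefore gives
$$\int_0^\infty\big\||A_k|^{1/2}e^{-\sigma\omega A_k}y\big\|^2d\sigma\le\|y\|^2,\qquad k=1,2,$$
and the same bound for the adjoint semigroups. It remains to apply the Cauchy--Schwarz inequality.
\eproof

When $F$ is unbounded, we apply the lemma after multiplying the equation on both sides by weights which commute with $A_1$ and $A_2$, respectively.

\begin{lemma}\label{L3}
Let $A(t)=a(L(t))$, where $a=a(\,\cdot\,;h,z)$ takes values in the closed first quadrant. Suppose that $|A|\asymp W$ and $A^2\in\cS(W^2)$ for a weight $W$. Then $A^{\pm1}\in\cS(W^{\pm1})$. Moreover, the solution $Y=S_A(F)$ of $AY+YA=F$ satisfies, for every weight $U$,
$$S_A:\cO(U)\to\cO(U/W),\qquad S_A:\cS(U)\to\cS(U/W).$$
\end{lemma}

{\it Proof.} If $F\in\cO(U)$ and $U_1UU_2=1$, then $U_1FU_2$ is uniformly bounded. By Lemma \ref{L2}, so is $W^{1/2}U_1YU_2W^{1/2}$. This is the assertion about $\cO(U)$.

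For fixed $h,z$ every weight is equivalent to a power of $J$. Applying Lemma \ref{L2} to
$$A(t)\big(A(t)-A(t')\big)+\big(A(t)-A(t')\big)A(t')=A(t)^2-A(t')^2,$$
we see that $A$ is Lipschitz continuous in $t$ as a map between Sobolev spaces. Dividing by $t-t'$ then shows that $A$ is differentiable, with $A'=S_A((A^2)')$. In the same way $Y'=S_A(F'-A'Y-YA')$. By induction, $A$ and $Y$ are smooth in $t$, and Leibniz's rule gives
$$\partial_t^kA=S_A\Big(\partial_t^k(A^2)-\sum_{0<p<k}\binom kp\partial_t^pA\,\partial_t^{k-p}A\Big),$$
$$\partial_t^kY=S_A\Big(\partial_t^kF-\sum_{0<p\le k}\binom kp\big(\partial_t^pA\,\partial_t^{k-p}Y+\partial_t^{k-p}Y\,\partial_t^pA\big)\Big).$$
The required bounds follow by induction in $k$. For $A^{-1}$ use $(A^{-1})'=-A^{-1}A'A^{-1}$.
\eproof

By Lemma \ref{L1} we have $J^2\in\cS(J^2)$ and $\partial_t^kL\in\cO(J^2)=\cO(\Lambda^2\Theta^{-2})$. Hence
\begin{equation}\label{eq:2.5}
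z-L,\quad z+ih^{2/3}-L\ \in\cS(\Lambda^2),
\end{equation}
and so $\Lambda^4\in\cS(\Lambda^4)$. Taking square roots, inverses and products, we conclude from Lemma \ref{L3} that {\it every weight $W$ belongs to $\cS(W)$}.

\section{Parametrix construction up to the real axis}

In this section we prove Theorem \ref{T1}. Put
$$Q=(z-L)^{1/2},\qquad\widetilde Q=(z+ih\Lambda^{-1}-L)^{1/2}.$$
The term $ih\Lambda^{-1}$ is the artificial damping.

\begin{lemma}\label{L4}
We have $\widetilde Q\in\cS(\Lambda)$ and
\begin{equation}\label{eq:3.1}
\im\widetilde Q\gtrsim(\theta+h\Theta^{-1})J\Theta^{-1},\qquad\|\widetilde Q-Q\|\lesssim\frac h{\theta+h}.
\end{equation}
\end{lemma}

{\it Proof.} We argue at a point $s\ge0$ of the spectrum of $L$. Since $\im z\ge0$,
$$\Lambda^2\asymp|z-s|+h^{2/3},\qquad|\widetilde Q|^2\asymp|z-s|+h\Lambda^{-1}.$$
Here $h\Lambda^{-1}\le h^{2/3}$, and $h\Lambda^{-1}\asymp h^{2/3}$ when $|z-s|\le h^{2/3}$. Thus $|\widetilde Q|\asymp\Lambda$. By (\ref{eq:2.5}) we have $\widetilde Q^2\in\cS(\Lambda^2)$, so Lemma \ref{L3} gives $\widetilde Q\in\cS(\Lambda)$.

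If $s\ge\re z$, then $\im\widetilde Q\ge|\widetilde Q|/\sqrt2\asymp\Theta J$, and the first bound in (\ref{eq:3.1}) follows from (\ref{eq:2.3}). If $s<\re z$, then $J\asymp1$ and $\theta=\im z$, and it follows from $\im\widetilde Q\ge\im(\widetilde Q^2)/(2|\widetilde Q|)$. Finally,
$$|\widetilde Q-Q|=h\Lambda^{-1}|\widetilde Q+Q|^{-1}\lesssim h\Lambda^{-2}\lesssim h/(\theta+h).$$
\eproof

Given $f\in C^\infty(\Gamma)$, let $w=w_f$ solve
\begin{equation}\label{eq:3.2}
Dw=\widetilde Q(t)w,\qquad w(0)=n_0^{1/4}f.
\end{equation}
For fixed $h,z$, the operator $-i\widetilde Q(t)$ differs from the positive elliptic first order operator $J(t)$ by an operator bounded on every Sobolev space, uniformly in $t$. So (\ref{eq:3.2}) is a forward parabolic problem, and it has a unique solution in $C^\infty([0,T]\times\Gamma)$. Integrating the identity $\frac h2\frac d{dt}\|w\|^2=-\langle(\im\widetilde Q)w,w\rangle$ and using (\ref{eq:3.1}), we get
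\begin{equation}\label{eq:3.3}
\int_0^T\|J^{1/2}\Theta^{-1}w\|^2dt\lesssim\|f\|^2,\qquad
\int_0^T\|J^{1/2}\Theta^{-1/2}w\|^2dt\lesssim\frac h{\theta+h}\|f\|^2.
\end{equation}
Our parametrix is $Ef=m^{-1}\phi w_f$, extended by zero to $X$. Its trace on $\Gamma$ is $f$. Put $r_f=(P-z)Ef$.

\begin{prop}\label{P1}
For $f,g\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:3.4}
\|r_f\|_{H_h^{-1}(X)}\lesssim h\|f\|,\qquad\Big|\int_Xr_f\,Eg\,n\,dx\Big|\lesssim\frac{h^2}{\theta+h}\|f\|\|g\|.
\end{equation}
\end{prop}

{\it Proof.} By (\ref{eq:2.1}) and (\ref{eq:3.2}) we have $r_f=m^{-1}Bw_f$, where
$$B=\phi\big(-ih\widetilde Q'+ih\Lambda^{-1}+h^2V\big)-2ih\phi'\widetilde Q-h^2\phi''.$$
Lemmas \ref{L1} and \ref{L4} show that $B\in\cO(hJ\Theta^{-1})$. The first bound in (\ref{eq:3.3}) then gives
$$\int_0^T\|J^{-1/2}Bw_f\|^2dt\lesssim h^2\|f\|^2.$$
Since $\int_0^T\|J^{1/2}(mv)\|^2dt\lesssim\|v\|^2_{H_h^1(X)}$, this proves the first estimate. By (\ref{eq:2.4}),
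$$|(Bw_f,w_g)|\lesssim h\|J^{1/2}\Theta^{-1/2}w_f\|\,\|J^{1/2}\Theta^{-1/2}w_g\|,$$
so the second estimate follows from the second bound in (\ref{eq:3.3}).
\eproof

{\it Proof of Theorem \ref{T1}.} Write $d_z=\dist(z,\spec P_D)$ and $G=(P_D-z)^{-1}$. First we note that
\begin{equation}\label{eq:3.5}
d_z\lesssim\theta+h.
\end{equation}
Indeed, let $a=\max(\re z,0)$ and fix $0\ne\psi\in C_0^\infty(0,T)$. Since $L$ annihilates the constants, $u=m^{-1}\psi(t)e^{it\sqrt a/h}$ satisfies $\|(P-a)u\|_{L^2(X)}\lesssim h\|u\|_{L^2(X)}$, while $|z-a|=\theta$. By the spectral theorem, $G:H_h^{-1}(X)\to H_h^1(X)$ has norm $\lesssim1+d_z^{-1}\lesssim d_z^{-1}$.

For any $u\in C^\infty(X)$ with trace $f$, Green's formula gives
\begin{equation}\label{eq:3.6}
(Nf-\cD_\nu u|_\Gamma,g)=\frac ih\int_X(P-z)u\cdot Kg\,n\,dx.
\end{equation}
Take $u=Ef$ and substitute $Kg=Eg-Gr_g$. By (\ref{eq:3.4}),
$$|(Nf-\cD_\nu Ef|_\Gamma,g)|\le\frac1h\Big|\int_Xr_fEg\,n\,dx\Big|+\frac1h\Big|\int_Xr_fGr_g\,n\,dx\Big|
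\lesssim\Big(\frac h{\theta+h}+\frac h{d_z}\Big)\|f\|\|g\|.$$
On the other hand, (\ref{eq:2.2}) gives $\cD_\nu Ef|_\Gamma=n_0^{1/4}\widetilde Q(0)n_0^{1/4}f+ihqf$. Together with (\ref{eq:3.1}) and (\ref{eq:3.5}), this proves (\ref{eq:1.3}).

For the last assertion it suffices to show that, for $z=1+i\mu$ and $0<|\mu|\le1$,
\begin{equation}\label{eq:3.7}
\big\|\tOp(\rho)-\cR\big\|\lesssim h|\mu|^{-1/2}.
\end{equation}
Here $t=0$. If $\mu<0$, we apply Lemma \ref{L2} after multiplying the square roots by $-i$. The definition in \cite{V5} is
$$\tOp(\rho)=\Op(\rho(1-\chi))+\sum_k\Op(n_0^{1/2}\chi_k)U_k^{-1}(\phi_k\varrho)(\cD_{y_1})U_k\Op(\psi_k).$$
The cut-off $\chi=\sum\chi_k$ equals $1$ near $\Sigma$. The elliptic $h$-Fourier integral operator $U_k$ quantizes a local symplectomorphism taking $r_0/n_0-1$ to $\eta_1$, and $\varrho(\eta_1)=(i\mu-\eta_1)^{1/2}$. The cut-offs $\psi_k$ and $\phi_k(\eta_1)$ equal $1$ on the support of $\chi_k$ and on its image, respectively.

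Put $T_k=U_k\Op(\psi_k)$ and $Y=\varrho(\cD_{y_1})T_k-T_kQ$. By Egorov's theorem (see \cite[Chapter 11]{Z}),
$$\varrho(\cD_{y_1})Y+YQ=T_kL-(1+\cD_{y_1})T_k=O(h).$$
Lemma \ref{L2} gives $\|Y\|\lesssim h|\mu|^{-1/2}$. So the sum over $k$ equals $n_0^{1/2}\Op(\chi)Q+O(h|\mu|^{-1/2})$.

Next take $\psi\in C_0^\infty({\bf R})$ equal to $1$ near $1$, with sufficiently small support. Then $\Op(1-\chi)\psi(L)Q=O(h^\infty)$, while $(1-\psi(L))Q$ is an $h$-pseudodifferential operator of order one, uniformly in $\mu$. Hence $\Op(\rho(1-\chi))=n_0^{1/2}\Op(1-\chi)Q+O(h)$.

Finally, $Y=[Q,n_0^{1/4}]$ solves $QY+YQ=-[L,n_0^{1/4}]$. We have $J^{-1/2}[L,n_0^{1/4}]J^{-1/2}=O(h)$ and $|Q|\gtrsim|\mu|^{1/2}J$. By Lemma \ref{L2}, $n_0^{1/2}Q=\cR+O(h|\mu|^{-1/2})$, and (\ref{eq:3.7}) follows.
\eproof

\section{Higher order terms and dependence on the refraction index}

In this section $\theta\ge h^{2/3}$. Then $|Q|\asymp\Lambda$, so $Q\in\cS(\Lambda)$ by (\ref{eq:2.5}) and Lemma \ref{L3}. We write $S=S_Q$. Put $\delta=h\theta^{-3/2}$ and introduce the weights
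$$\varepsilon=h\Theta^{-3}J^{-1},\qquad\gamma=\theta^{-1}\Theta^2,\qquad\ell=h\gamma\Lambda^{-1}.$$
The first is the parameter of the expansion, and the last measures the depth to which solutions penetrate. By (\ref{eq:2.3}) and the argument used for (\ref{eq:3.1}),
\begin{equation}\label{eq:4.1}
\gamma\gtrsim1,\qquad\varepsilon\lesssim\varepsilon\gamma\lesssim\delta,\qquad
h\Theta^{-2}=\Lambda\varepsilon\lesssim\delta h\ell^{-1},\qquad\im Q\gtrsim h\ell^{-1}.
\end{equation}
Define $Q_0=Q$ and, for $k\ge1$,
$$Q_k=S\Big(iQ_{k-1}'-\sum_{0<p<k}Q_pQ_{k-p}-V_k\Big),$$
where $V_2=V$ and $V_k=0$ for $k\ne2$. By induction, $Q_k$ is equal to its transpose and $h^kQ_k\in\cS(\Lambda\varepsilon^k)$. For $M\ge2$ the operator $A=\sum_{k<M}h^kQ_k$ therefore satisfies
\begin{equation}\label{eq:4.2}
A-Q\in\cS(\Lambda\varepsilon),\qquad R:=-ihA'+A^2-Q^2+h^2V\in\cO(\Lambda^2\varepsilon^M).
\end{equation}

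\begin{Theorem}\label{T4}
For every $M\ge1$ there are $C_0,C>0$ such that, for $\im z\ge0$ and $\theta\ge C_0h^{2/3}$,
$$\Big\|N(h,z)-ihq-n_0^{1/4}\sum_{k<M}h^kQ_k(0)\,n_0^{1/4}\Big\|\le Ch^M\theta^{-(3M-1)/2}.$$
\end{Theorem}

Theorems \ref{T4} and \ref{T3} will follow from weighted estimates for the exact solution of (\ref{eq:1.1}). We first dispose of the interior.

\begin{lemma}\label{L5}
If $\psi\in C^\infty(X)$ vanishes near $\Gamma$, then for every $s\ge0$,
$$\|\psi Kf\|_{H^s(X)}\le C_sh^s\|f\|_{H^{-s}(\Gamma)}.$$
\end{lemma}

{\it Proof.} Choose cut-offs $\phi_0,\dots,\phi_p$ equal to $1$ near $\Gamma$, with $\phi_{k+1}=1$ on the support of $\phi_k$ and $\phi_p\psi=0$. With $G=(P_D-z)^{-1}$ we have
$$\phi_0G\psi=G[P,\phi_0]G[P,\phi_1]\cdots G[P,\phi_p]G\psi.$$
On the scale of spaces defined by the powers of $1+P_D$, the resolvent gains two derivatives and has norm $O(\theta^{-1})$. Each commutator is supported in the interior, loses one derivative and has norm $O(h)$. As $h/\theta\le h^{1/3}$ and $p$ is arbitrary, $\phi_0G\psi$ is $O(h^\infty)$ between any two Sobolev spaces. The lemma follows by duality from Green's formula $\int_Xv\,\psi Kf\,n\,dx=h^2(\partial_\nu G\psi v,f)$.
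\eproof

For a weight $W$ and an integer $k\ge0$ put
$$\|y\|_{W,k}=\sum_{p=0}^k\Big(\int_0^T\big\|t^p\ell^{-p-1/2}Wy(t)\big\|^2dt\Big)^{1/2}.$$
From now on $\delta$ is assumed small enough, depending on the finitely many weights and integers that occur. Weights applied to functions on $\Gamma$ are taken at $t=0$.

\begin{lemma}\label{L6}
If $y\in C^\infty([0,T]\times\Gamma)$ vanishes near $t=T$, then
\begin{equation}\label{eq:4.3}
\|y\|_{W,k}\lesssim\|Wy(0)\|+h^{-1}\|(D-A)y\|_{\ell W,k},
\end{equation}
\begin{equation}\label{eq:4.4}
\|Wy(0)\|+\|y\|_{W,k}\lesssim h^{-1}\|(D+A)y\|_{\ell W,k}.
\end{equation}
\end{lemma}

{\it Proof.} The function $\widetilde y=Wy$ satisfies
$$D\widetilde y=\pm Q\widetilde y+B\widetilde y+W(D\mp A)y,\qquad B=-ihW'W^{-1}\pm W(A-Q)W^{-1}.$$
By (\ref{eq:4.1}) and (\ref{eq:4.2}), $B\in\cO(\delta h\ell^{-1})$. Since $\frac h2\|\widetilde y(0)\|^2=\im\int_0^T\langle D\widetilde y,\widetilde y\rangle dt$, we obtain
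$$\Big|\frac h2\|\widetilde y(0)\|^2\mp\int_0^T\langle(\im Q)\widetilde y,\widetilde y\rangle dt\Big|
\le C\delta h\|y\|_{W,0}^2+\|(D\mp A)y\|_{\ell W,0}\|y\|_{W,0}.$$
The integral is $\gtrsim h\|y\|_{W,0}^2$, so for small $\delta$ both estimates hold with $k=0$.

For $k\ge1$ apply this case to $t^ky$, with the weight $\ell^{-k}W$. We have
$$(D\mp A)t^ky=t^k(D\mp A)y-ihkt^{k-1}y,$$
and the last term contributes at most $k\|y\|_{W,k-1}$. The lemma follows by induction.
\eproof

\begin{prop}\label{P2}
Let $f\in C^\infty(\Gamma)$, $w=\phi mK(n_0^{-1/4}f)$ and $v=(D-A)w$. Given a weight $W$, put $\widehat W=W(\Lambda\gamma\varepsilon^M)^{-1}$. Then
\begin{equation}\label{eq:4.5}
\|w\|_{W,k}+\|v\|_{\widehat W,k}+\|\widehat Wv(0)\|\lesssim\|Wf\|.
\end{equation}
\end{prop}

{\it Proof.} We have $w(0)=f$. By (\ref{eq:2.1}) and (\ref{eq:4.2}),
$$(D+A)v=F-Rw,\qquad F=[D^2,\phi]mK(n_0^{-1/4}f).$$
We may take the scalar factor in $W$ to be $1$. All the weights involved then lie between $h^CJ^{-C}$ and $h^{-C}J^C$ for some $C$. So Lemma \ref{L5} gives $h^{-1}\|F\|_{\ell\widehat W,k}\lesssim\|Wf\|$. Since $h^{-1}\ell\widehat W\Lambda^2\varepsilon^M=W$, it follows from (\ref{eq:4.4}) that
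$$\|\widehat Wv(0)\|+\|v\|_{\widehat W,k}\lesssim\|w\|_{W,k}+\|Wf\|.$$
On the other hand, $h^{-1}\ell W=\gamma^2\varepsilon^M\widehat W\lesssim\delta^2\widehat W$ because $M\ge2$. Hence (\ref{eq:4.3}) gives
$$\|w\|_{W,k}\lesssim\|Wf\|+\delta^2\|v\|_{\widehat W,k}.$$
For small $\delta$ these two inequalities imply (\ref{eq:4.5}).
\eproof

{\it Proof of Theorem \ref{T4}.} Apply (\ref{eq:4.5}) with $M+1$ in place of $M$ and with $\widehat W=1$. As $\varepsilon\gamma\lesssim1$ and $h^MQ_M\in\cO(\Lambda\varepsilon^M)$, we get
$$\Big\|(Dw)(0)-\sum_{k<M}h^kQ_k(0)f\Big\|\lesssim\|\Lambda\varepsilon^Mf\|\lesssim h^M\theta^{-(3M-1)/2}\|f\|.$$
Now use (\ref{eq:2.2}).
\eproof

For a smooth function $a(t,x')$ we have $[Q,a]=-S([L,a])$ and $[L,a]\in\cO(hJ)$. Thus
\begin{equation}\label{eq:4.6}
[Q,a]\in\cO(h\Theta^{-1})\subset\cO(\Lambda\varepsilon).
\end{equation}
Applying $S$ to the identity $Q(aQ^{-p-1})+(aQ^{-p-1})Q=2aQ^{-p}+[Q,a]Q^{-p-1}$, we obtain by induction
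\begin{equation}\label{eq:4.7}
S^p(a)-a(2Q)^{-p}\in\cO(\Lambda^{-p}\varepsilon),\qquad p\ge1.
\end{equation}

\begin{prop}\label{P3}
Let $\beta\in C^\infty(X)$ have the form $t^j\beta_0(t,x')$ for $0\le t\le T$, with $\beta_0$ smooth. Let $u_p=K(n_0^{-1/4}f_p)$, $p=1,2$, and let $W_1,W_2$ be weights with $W_1W_2=\Lambda^{-j-1}$. Then
$$\Big|\int_X\beta u_1u_2\,n\,dx-j!\Big(\frac{ih}2\Big)^{j+1}\big(\beta_0(0)Q(0)^{-j-1}f_1,f_2\big)\Big|
\lesssim\delta h^{j+1}\|W_1f_1\|\|W_2f_2\|.$$
\end{prop}

{\it Proof.} Take $M=j+2$, and let $w_p,v_p$ be associated with $f_p$ as in Proposition \ref{P2}. By Lemma \ref{L5} we may replace the integral by $\int_0^T(\beta w_1,w_2)dt$. This integral oscillates, and we evaluate it by integrating by parts. For a family $Y(t)$ put $\cL Y=-ihY'+AY+YA$. Since $A$ is equal to its transpose, integrating $D(Yw_1,w_2)$ gives
\begin{equation}\label{eq:4.8}
ih(Y(0)f_1,f_2)=\int_0^T\big(((\cL Y)w_1,w_2)+(Yv_1,w_2)+(Yw_1,v_2)\big)dt.
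\end{equation}
We solve $\cL Y=\beta$ approximately. Let $\cT(U)$ be the space of formal polynomials
$$Y=\sum_{k=0}^jt^kB_k(t),\qquad B_k\in\cS\big((h/\Lambda)^{j-k}U\big).$$
Thus $\beta\in\cT(1)$. Write $\cL=\cL_0+\cL_1$, where
$$\cL_0Y=\sum_k\big(t^k(QB_k+B_kQ)-ihkt^{k-1}B_k\big),$$
$$\cL_1Y=\sum_kt^k\big(-ihB_k'+(A-Q)B_k+B_k(A-Q)\big).$$
The equation $\cL_0Y=\sum t^kF_k$ is solved by $B_j=S(F_j)$ and $B_k=S(F_k+ih(k+1)B_{k+1})$ for $k<j$. This defines $\cL_0^{-1}:\cT(U)\to\cT(U/\Lambda)$. By (\ref{eq:4.1}) and (\ref{eq:4.2}), $\cL_1:\cT(U/\Lambda)\to\cT(U\varepsilon)$. Therefore
$$Y=\sum_{p<M}(-\cL_0^{-1}\cL_1)^p\cL_0^{-1}\beta\in\cT(\Lambda^{-1})$$
satisfies $Z:=\cL Y-\beta\in\cT(\varepsilon^M)$. The term $p=0$ equals $j!(ih)^jS^{j+1}(\beta_0)$ at $t=0$, and the other terms belong to $\cT(\varepsilon/\Lambda)$. By (\ref{eq:4.7}), at $t=0$,
$$Y-j!(ih)^j\beta_0(2Q)^{-j-1}\in\cO(\delta h^j\Lambda^{-j-1}).$$
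So the left-hand side of (\ref{eq:4.8}) is the asserted main term, up to an admissible error.

It remains to bound the terms of (\ref{eq:4.8}) which contain $Z$, $v_1$ or $v_2$. By (\ref{eq:2.4}), if $B\in\cO(U)$, $k\le j$ and $U\ell^{k+1}\lesssim U_1U_2$, then
$$\int_0^Tt^k|(By_1,y_2)|dt\lesssim\|y_1\|_{U_1,j}\|y_2\|_{U_2,j}.$$
We combine this with (\ref{eq:4.5}). For the coefficient of $t^k$ in $Z$, the weight to be compared with $W_1W_2$ is
$$(h/\Lambda)^{j-k}\varepsilon^M\ell^{k+1}=(h/\Lambda)^{j+1}\gamma^{k+1}\varepsilon^M.$$
For the coefficient of $t^k$ in $Y$, taking into account the factor $W_p/\widehat W_p$ gained from $v_p$, it is
$$(h/\Lambda)^{j-k}\Lambda^{-1}\ell^{k+1}\cdot\Lambda\gamma\varepsilon^M=(h/\Lambda)^{j+1}\gamma^{k+2}\varepsilon^M.$$
Since $k+2\le M$, both are $\lesssim\delta h^{j+1}W_1W_2$ by (\ref{eq:4.1}).
\eproof

{\it Proof of Theorem \ref{T3}.} For $0\le\tau\le1$ let $N^\tau$ and $K^\tau$ correspond to the index $n^\tau=n_2+\tau(n_1-n_2)$. Applying (\ref{eq:3.6}) for $n^\tau$ to $u=K^{\tau'}f$ and letting $\tau'\to\tau$, we find
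$$\frac d{d\tau}(N^\tau f,g)=-\frac{iz}h\int_X(n_1-n_2)K^\tau f\,K^\tau g\,dx.$$
We use Proposition \ref{P3} for the index $n^\tau$, with $\beta=(n_1-n_2)/n^\tau$, $W_1=J^s$ and $W_2=J^{-s}\Lambda^{-j-1}$. The normal coordinates depend smoothly on $\tau$, so the constants are uniform in $\tau$. At $t=0$, the operator $Q$, the weights, and the function
$$\beta_0(0)=b\,n_0^{-1-j/2}/j!$$
are all independent of $\tau$. Integrating in $\tau$ and using Lemma \ref{L1} for the factors $n_0^{1/4}$, we obtain
$$N_1-N_2=c_jzh^j\,b\,n_0^{-3/4-j/2}Q^{-j-1}n_0^{1/4}+\mathcal E,\qquad
\|J^s\Lambda^{j+1}\mathcal Ef\|\lesssim\delta h^j\|J^sf\|.$$
Now $\cR^{j+1}\in\cO(\Lambda^{j+1})$, and by (\ref{eq:4.6}),
$$\cR^{j+1}\,b\,n_0^{-3/4-j/2}Q^{-j-1}n_0^{1/4}-b\in\cO(\varepsilon)\subset\cO(\delta).$$
This proves (\ref{eq:1.4}).
\eproof

\section{Applications to the transmission eigenvalues}

Consider a bounded connected domain $\Omega\subset{\bf R}^d$, $d\ge2$, with smooth boundary $\Gamma$, and two positive functions $n_1,n_2\in C^\infty(\overline\Omega)$. The transmission eigenvalues are those $\lambda\ne0$, $\re\lambda\ge0$, for which there is a non-zero pair $u_1,u_2\in L^2(\Omega)$ with
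\begin{equation}\label{eq:5.1}
\left\{
\begin{array}{lll}
(\Delta+\lambda^2n_p)u_p=0,\quad p=1,2,&\mbox{in}&\Omega,\\
u_1=u_2,\quad\partial_\nu u_1=\partial_\nu u_2&\mbox{on}&\Gamma.
\end{array}
\right.
\end{equation}
We assume that, for some $j\ge1$, at every point of $\Gamma$,
\begin{equation}\label{eq:5.2}
\partial_\nu^k(n_1-n_2)=0\quad(0\le k<j),\qquad\partial_\nu^j(n_1-n_2)\ne0.
\end{equation}

\begin{Theorem}\label{T5}
Under condition (\ref{eq:5.2}) there is $C>0$ such that the region
\begin{equation}\label{eq:5.3}
\left\{\lambda\in{\bf C}:\re\lambda\ge0,\ |\im\lambda|\ge C(\re\lambda+1)^{1/3}\right\}
\end{equation}
contains no transmission eigenvalues.
\end{Theorem}

\begin{Theorem}\label{T6}
Let $d\ge2$ and $j\ge1$. Let $\Omega$ be the unit ball, $n_1=1+\tau(1-|x|^2)^j$ and $n_2=1$, where $\tau>0$ is small enough. Then (\ref{eq:5.2}) holds, and there are $\zeta_0\in{\bf C}\setminus{\bf R}$ and transmission eigenvalues
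$$\lambda_k=k-\tfrac12\zeta_0k^{1/3}+o(k^{1/3}),\qquad k\in{\bf N}+d/2-1,\quad k\to\infty.$$
In particular, the exponent $1/3$ in (\ref{eq:5.3}) cannot be lowered for any $j$.
\end{Theorem}

The exponent in (\ref{eq:5.3}) was $3j/(3j+2)$ in \cite{V4}. In \cite{V5} it was $1/3+\epsilon$ for $j=1$ and $(2j-1)/(2j+1)$ for $j\ge2$, which tends to $1$ as $j\to\infty$. When $n_1\ne n_2$ on $\Gamma$, the eigenvalues lie in a horizontal strip \cite{V3}. Colton, Leung and Meng \cite{CLM} showed, using radial eigenfunctions, that this can fail in the degenerate case. The eigenvalues of Theorem \ref{T6} come instead from whispering gallery modes.

\medskip

{\it Proof of Theorem \ref{T5}.} Let $\lambda$ belong to (\ref{eq:5.3}) with $C\ge1$, and put $h=|\lambda|^{-1}$, $z=(h\lambda)^2$. Then $|\lambda|\ge C$ and $\theta\ge h|\im\lambda|$. Treating the cases $\re\lambda\ge|\lambda|/2$ and $\re\lambda<|\lambda|/2$ separately, we get $\theta\ge\frac12C^{2/3}h^{2/3}$. So $h\theta^{-3/2}\lesssim C^{-1}$.

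If $(u_1,u_2)$ solves (\ref{eq:5.1}), the common trace $f$ belongs to $H^{-1/2}(\Gamma)$ and $(N_1-N_2)f=0$. Theorem \ref{T3} with $s=-1$ gives
$$\|bf\|_{H_h^{-1}}\lesssim C^{-1}\|f\|_{H_h^{-1}}.$$
Since $b$ is smooth and nowhere zero, $f=0$ if $C$ is large. As $\lambda^2\notin[0,+\infty)$, it follows that $u_1=u_2=0$.
\eproof

\section{Optimality of the estimates}

Both examples rest on an Airy limit in the unit ball. Let $r=|x|$ and $n=1+\tau(1-r^2)^j$, with $0\le\tau\le1/2$. Let $Y_l$ be a spherical harmonic of degree $l$, and put
$$k=l+d/2-1,\qquad r=\exp(-k^{-2/3}s),\qquad\lambda^2=k^2(1-k^{-2/3}\zeta).$$
The function $u=r^{1-d/2}y(s)Y_l$ solves $(\Delta+\lambda^2n)u=0$ for $r>0$ if and only if
\begin{equation}\label{eq:6.1}
y''=V_k(s,\zeta)y,\qquad V_k=k^{2/3}(1-r^2n)+\zeta r^2n.
\end{equation}
The solution which is regular at the origin is $y=r^k(1+O(r^2))$. It is entire in $\zeta$ and tends to zero as $s\to\infty$. Put $\alpha=2^{1/3}$ if $j\ge2$, and $\alpha=(2-2\tau)^{1/3}$ if $j=1$.

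\begin{lemma}\label{L7}
Fix $a>0$ and put $s_0=a+2$. For large $k$ and $|\zeta|\le a$, the regular solution can be normalized by $y(s_0)=1$. It is then holomorphic in $\zeta$ and satisfies $|y(s)|\le e^{s_0-s}$ for $s\ge s_0$. As $k\to\infty$,
$$y(s)\to\frac{\Ai(\alpha s+\alpha^{-2}\zeta)}{\Ai(\alpha s_0+\alpha^{-2}\zeta)}$$
in $C^1$ on compact subsets of $[0,\infty)$, uniformly in $|\zeta|\le a$.
\end{lemma}

{\it Proof.} We have $r^2n\ge0$ and $1-r^2n\ge(1-r^2)/2$. Hence $\re V_k\ge1$ for $s\ge s_0$ and large $k$. On this half-line $|y|''\ge|y|$ in the sense of distributions, so the maximum principle gives $|y(s)|\le|y(s_0)|e^{s_0-s}$. In particular $y(s_0)\ne0$.

After normalization, $y$ and $y''$ are uniformly bounded on $[s_0,s_0+1]$, and hence so is $y'(s_0)$. Moreover, $V_k\to\alpha^3s+\zeta$ locally uniformly. Thus any sequence of such solutions with $k\to\infty$ has a subsequence along which $\zeta$ converges and $y$ converges locally in $C^1$. The limit solves $y''=(\alpha^3s+\zeta)y$, decays at infinity and equals $1$ at $s_0$. These properties identify it with the stated quotient.
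\eproof

{\it Proof of Theorem \ref{T6}.} Consider the entire function
$$F(\zeta)=\int_0^\infty s^j\Ai(s+\zeta)^2ds.$$
The standard bounds for the Airy function give $|F(\zeta)|\le Ce^{C|\zeta|^{3/2}}$. If $F$ had no zeros, it would be the exponential of a linear function, by Hadamard's theorem. This is impossible, because $F(\zeta)=O(e^{-\zeta^{3/2}})$ as $\zeta\to+\infty$. Since $F>0$ on ${\bf R}$, it has a non-real zero.

Let $y_p$ and $\alpha_p$ correspond to $n_p$, $p=1,2$, and put
$$F_\tau(\zeta)=\int_0^\infty s^j\Ai(\alpha_1s+\alpha_1^{-2}\zeta)\Ai(\alpha_2s+\alpha_2^{-2}\zeta)ds.$$
If $j\ge2$, then $F_\tau(\zeta)=\alpha_2^{-j-1}F(\alpha_2^{-2}\zeta)$. If $j=1$, then $F_\tau$ converges to this function locally uniformly as $\tau\to0$. In either case, by Hurwitz's theorem, $F_\tau$ has an isolated non-real zero $\zeta_0$ for small $\tau>0$. Fix such a $\tau$, and take $a>|\zeta_0|$ in Lemma \ref{L7}.

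The number $\lambda$ is a transmission eigenvalue whenever the Wronskian of $y_1$ and $y_2$ vanishes at $s=0$. By (\ref{eq:6.1}),
$$(y_1'y_2-y_1y_2')(0)=\tau(k^{2/3}-\zeta)\int_0^\infty r^2(1-r^2)^jy_1y_2\,ds.$$
We have $0\le k^{2/3}(1-r^2)/2\le s$, and this quantity tends to $s$. By Lemma \ref{L7} and dominated convergence, the integral multiplied by $(k^{2/3}/2)^j$ converges uniformly in $|\zeta|\le a$ to $F_\tau(\zeta)$ times a non-vanishing holomorphic function. By Hurwitz's theorem it has a zero $\zeta_k\to\zeta_0$. Then $\lambda_k=k(1-k^{-2/3}\zeta_k)^{1/2}$ has the required properties.
\eproof

{\it Proof of Theorem \ref{T2}.} We may assume that $\mu>0$. Put $z=1+i\mu=(h\lambda)^2$. On the $k$-th Fourier mode, $N$ and $\cR$ act as multiplication by
$$N_k=ih\lambda\frac{{\rm J}_k'(\lambda)}{{\rm J}_k(\lambda)},\qquad\cR_k=(z-h^2k^2)^{1/2},$$
where ${\rm J}_k$ is the Bessel function. Let $a_{k,1}<a_{k,2}<\cdots$ be its positive zeros. We take $h=1/a_{k_0,1}$ with $k_0\to\infty$, and consider three ranges of $\mu$. The facts used about Bessel and Airy functions can be found in \cite{O}.

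{\it Small $\mu$.} In the expansion
$$\lambda\frac{{\rm J}_k'(\lambda)}{{\rm J}_k(\lambda)}=k+\sum_{p\ge1}\frac{2\lambda^2}{\lambda^2-a_{k,p}^2}$$
every term of the series has negative imaginary part. Keeping only the first one gives $\re N_{k_0}\ge2h/\mu$. Since $a_{k,1}=k+O(k^{1/3})$, we have $|\cR_{k_0}|\lesssim h^{1/3}$ for $\mu\le h^{2/3}$. Hence $\|N-\cR\|\ge h/\mu$ for $\mu\le c_1h^{2/3}$, if $c_1>0$ is small.

{\it Large $\mu$.} Theorem \ref{T4} with $M=2$ gives, for $\mu\ge C_0h^{2/3}$,
$$\|N-\cR-hQ_1(0)\|\lesssim(\mu+h\mu^{-3/2})\,h/\mu.$$
On the $k$-th mode $L(t)=h^2k^2(1-t)^{-2}$, so
$$Q_1(0)=-\frac{ih^2k^2}{2(z-h^2k^2)}.$$
If $|hk-1|\le h$, this has modulus at least $1/(5\mu)$. Hence $\|N-\cR\|\ge h/(10\mu)$ for $C_1h^{2/3}\le\mu\le c$, if $C_1$ is large and $c$ is small.

{\it Intermediate $\mu$.} Let $c_1h^{2/3}\le\mu\le C_1h^{2/3}$. For a large constant $\kappa$, let $k$ be the integer part of $h^{-1}(1+\kappa h^{2/3}/2)$. Then $\zeta=\kappa-i\mu h^{-2/3}+o(1)$. Lemma \ref{L7} with $\tau=0$, $\alpha=2^{1/3}$ gives
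$$N_k-\cR_k=-ihk^{2/3}\Big(\alpha\frac{\Ai'}{\Ai}(\alpha^{-2}\zeta)+\zeta^{1/2}+o(1)\Big).$$
For $\re\zeta>0$ and large $|\zeta|$, the first two terms in the bracket add up to $-(2\zeta)^{-1}+O(|\zeta|^{-5/2})$. So, for $\kappa$ fixed and large, the bracket stays away from zero as $h\to0$. Thus $\|N-\cR\|\gtrsim h^{1/3}\gtrsim h/\mu$, which completes the proof.
\eproof

\begin{thebibliography}{99}

\bibitem{BH} A. H. Barnett and A. Hassell, {\it Boundary quasi-orthogonality and sharp inclusion bounds for large Dirichlet eigenvalues}, SIAM J. Numer. Anal. {\bf 49} (2011); arXiv:1006.3592.

\bibitem{BHT} A. H. Barnett, A. Hassell and M. Tacy, {\it Comparable upper and lower bounds for boundary values of Neumann eigenfunctions and tight inclusion of eigenvalues}, Duke Math. J. {\bf 167} (2018); arXiv:1512.04165.

\bibitem{BR} R. Bhatia and P. Rosenthal, {\it How and why to solve the operator equation $AX-XB=Y$}, Bull. London Math. Soc. {\bf 29} (1997), 1--21.

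\bibitem{CLM} D. Colton, Y.-J. Leung and S. Meng, {\it Distribution of complex transmission eigenvalues for spherically stratified media}, Inverse Problems {\bf 31} (2015), 035006.

\bibitem{GKLP} A. Girouard, M. Karpukhin, M. Levitin and I. Polterovich, {\it The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, J. Spectr. Theory {\bf 12} (2022); arXiv:2102.06594.

\bibitem{LU} J. M. Lee and G. Uhlmann, {\it Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. {\bf 42} (1989), 1097--1112.

\bibitem{O} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{PV} V. Petkov and G. Vodev, {\it Localization of the interior transmission eigenvalues for a ball}, Inverse Probl. Imaging {\bf 11} (2017); arXiv:1603.04604.

\bibitem{V1} G. Vodev, {\it Transmission eigenvalue-free regions}, Comm. Math. Phys. {\bf 336} (2015), 1141--1166.

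\bibitem{V2} G. Vodev, {\it Transmission eigenvalues for strictly concave domains}, Math. Ann. {\bf 366} (2016), 301--336.

\bibitem{V3} G. Vodev, {\it High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues}, Anal. PDE {\bf 11} (2018), 213--236.

\bibitem{V4} G. Vodev, {\it Parabolic transmission eigenvalue-free regions in the degenerate isotropic case}, Asymptot. Anal. {\bf 106} (2018); arXiv:1702.00675.

\bibitem{V5} G. Vodev, {\it Improved parametrix in the glancing region for the interior Dirichlet-to-Neumann map}, arXiv:1802.01857.

\bibitem{V6} G. Vodev, {\it Interior transmission problems with coefficients of low regularity}, arXiv:2303.17199.

\bibitem{V7} G. Vodev, {\it Transmission eigenvalue-free regions near the real axis in the anisotropic case}, arXiv:2310.14678.

\bibitem{Z} M. Zworski, {\it Semiclassical Analysis}, Graduate Studies in Mathematics {\bf 138}, Amer. Math. Soc., 2012.

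\end{thebibliography}

\end{document}
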